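\documentclass[fleqn]{article}
\usepackage{amsmath}
\newcommand{\z}{\zeta}
\newcommand{\om}{\omega}
\newcommand{\ep}{\epsilon}
\newcommand{\G}{\Gamma}
\newcommand{\als}{\alpha_s}
\newcommand{\tR}{\widetilde R}
\newcommand{\tK}{\widetilde K}
\allowdisplaybreaks

\title{Multiloop Relations: towards $R$ and the Higgs Width\\ at Order $\als^5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive three all-order relations for the vector and scalar correlators of massless QCD. The first is an exact identity between singlet and non-singlet terms of $R(s)$, which is new from order $\als^5$ on. The other two give the five-loop gluon--Yukawa interference in the Higgs width (order $\als^5$) and the four-loop gluon condensate coefficient of the vector correlator, each up to a multiple of $\beta_0$. The complete $\als^5$ term of $R(s)$ is not obtained.
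\end{abstract}

\section{Introduction}

A future $e^+e^-$ collider should measure the hadronic widths of the $Z$ and Higgs bosons so precisely that the truncation of the QCD series becomes part of the error budget. For the $Z$ boson, as for the $\tau$ lepton and the ratio $R(s)$, the basic object is the Adler function
\begin{equation}
D=-12\pi^2Q^2\frac{d\Pi}{dQ^2}=\sum_f e_f^2\,D^{NS}+\Big(\sum_f e_f\Big)^2D^{SI},
\end{equation}
where $\Pi$ is the correlator of two currents $J_\mu=\sum_f e_f\bar\psi_f\gamma_\mu\psi_f$. At low energies one also needs the power correction $C_G\langle O\rangle/Q^4$ to $\Pi$, with $O=G^a_{\mu\nu}G^{a\,\mu\nu}$ renormalized in the $\overline{\rm MS}$ scheme. The Higgs width reads \cite{DSW}
\begin{equation}
\G_{\rm had}=A_{b\bar b}\big[C_2^2\,\tR+C_1C_2\,\Delta_{12}\big]+A_{gg}\,C_1^2\,\Delta_{11}.
\label{width}
\end{equation}
Here $A_{b\bar b}$ and $A_{gg}$ are Born factors, and $C_1={\cal O}(\als)$ and $C_2$ contain the top mass dependence. With $S=\bar bb$, the functions $\tR$, $\Delta_{12}$ and $\Delta_{11}$ are the normalized absorptive parts of $\langle SS\rangle$, $\langle OS\rangle$ and $\langle OO\rangle$. The interference is not small. At order $(\als/\pi)^4$ it contributes $339$ to the square bracket, against $-826$ from $\tR$.

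The report \cite{BCK06} presented $\tR$ at order $\als^4$ \cite{BCKs} and the first $\als^4$ terms of $R$. Since then $R$ has been completed at this order \cite{BCKv,BCKR} and confirmed in \cite{HRUVV}, where $\Delta_{11}$ was also found at five loops. At order $\als^5$ one knows the leading $n_f$ term of $D$ \cite{largenf}, its $\pi$-dependent terms \cite{nopi} and, through the six-loop QED $\beta$-function \cite{QED6}, the $C_F^5$ term. The function $\Delta_{12}$ is known to four loops \cite{DSW}. The coefficient $C_G$ is known to three \cite{BHS}, one order less than the series from which it removes the leading renormalon \cite{BT}.

Here we go one order further for $\Delta_{12}$ and $C_G$, and constrain $R$ itself at order $\als^5$, without computing new diagrams. The tools are known:
\begin{itemize}
\item Conformal symmetry up to a multiple of the $\beta$-function underlies the generalized Crewther relation \cite{Crewther,BKM}. We follow the approach through critical QCD in $d$ dimensions \cite{BM,BMMS}.
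\item The closest earlier works are \cite{Costa,Boch}. They integrate a conformal three-point function over the position of the Lagrangian to obtain the coefficient of an operator in its own product with the Lagrangian.
\item Our singlet identity is an integrability condition of the kind implied by Weyl consistency \cite{Weyl}. Its proof uses the soft-photon evaluation of charge renormalization, which goes back to \cite{JWB}.
\end{itemize}
To our knowledge eqs.~(\ref{I}), (\ref{II}) and (\ref{III}) below are new.

\section{A shortcut to the next order}

We use Euclidean space of dimension $d=2h=4-2\ep$, the $\overline{\rm MS}$ scheme and $a=\als/4\pi$, with
\[
\mu^2\frac{da}{d\mu^2}=-\ep a+\beta,\qquad \beta=-\sum_{i\ge0}\beta_ia^{i+2},\qquad
\mu^2\frac{dm}{d\mu^2}=-\gamma m .
\]
A prime denotes $\partial/\partial a$ at fixed $\ep$ and $\mu$. Unless stated otherwise, $\mu^2=Q^2$ or $\mu^2=s$.

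Two published results are needed. The first is the action principle \cite{KSZ}: for a product $\cal X$ of renormalized gauge invariant operators,
\begin{equation}
4a\,\langle {\cal X}\rangle'=\int d^dx\,\langle O(x)\,{\cal X}\rangle .
\label{LET}
\end{equation}
The second is that at the critical point
\begin{equation}
\ep=\beta(a)/a
\label{crit}
\end{equation}
correlators of gauge invariant operators at separated points are conformally covariant to all orders \cite{BMMS}.

At this point $J_\mu$, $S$ and $O$ have dimensions $d-1$, $d-1-2\gamma$ and $2\eta$, where
\[
\eta=h+\om,\qquad \om=a\,(\beta/a)'=-\beta_0a-2\beta_1a^2-3\beta_2a^3-\dots
\]
All three are primary, since no gauge invariant operator of dimension lower by one has the required quantum numbers. Power laws are understood as formal series in $a$. We take $\beta_0\neq0$ in order to divide by $\om$. The final relations are polynomial in $n_f$ at each order and so hold without this restriction.

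Let $u=x_{12}^2$, $v=x_{13}^2$, $w=x_{23}^2$ and $A(p)=\G(h-p)/\G(p)$. Only two integrals occur:
\begin{align}
\int\frac{d^dx_3}{v^{p}w^{p'}}&=\pi^hA(p)A(p')A(d-p-p')\,u^{h-p-p'},\label{chain}\\
\int d^dx\,\frac{e^{iqx}}{(x^2)^{p}}&=\pi^h4^{h-p}A(p)\,(Q^2)^{p-h}.\label{FT}
\end{align}

\subsection{Scalar currents}

At the critical point the renormalized three-point function is
\begin{multline}
\langle S(x_1)S(x_2)O(x_3)\rangle=\frac{\tilde\lambda}{u^{d-1-2\gamma-\eta}(vw)^\eta}\\
+z\,[\delta(x_{13})+\delta(x_{23})]\,\langle S(x_1)S(x_2)\rangle .
\label{SSO}
\end{multline}
The first term is fixed by conformal symmetry and is defined as a distribution by continuation in $\om$. Dimension and chiral symmetry allow no other contact terms, except those at $x_1=x_2=x_3$, which have no absorptive part.

We first integrate over $x_3$. With $L=\ln(\mu^2/s)$, the renormalization group equation is $[\partial_L+(\beta-\ep a)\partial_a-2\gamma]\tR=0$. Differentiating it in $a$ and then imposing (\ref{crit}) gives $(\partial_L+\om-2\gamma)\tR'=2\gamma'\tR$. The solution is
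\begin{equation}
\tR'(L)=\frac{2\gamma'}{\om}\tR\,e^{2\gamma L}+y\,e^{(2\gamma-\om)L},\qquad
y=\tR'-\frac{2\gamma'}{\om}\tR ,
\end{equation}
where quantities without an argument are taken at $L=0$. By (\ref{LET}), the absorptive part of the integral of (\ref{SSO}) is $4a\tR'(L)$. The two terms of (\ref{SSO}) carry different powers of $s$ and can be matched separately. Hence $z=4a\gamma'/\om$, and the first term contributes $4ay$ at $L=0$.

Now we integrate over $x_2$ instead. At order $m^2$ the mixed correlator is
\[
\langle mS(x_1)\,O(x_3)\rangle=-m^2\int d^dx_2\,\langle S(x_1)S(x_2)O(x_3)\rangle .
\]
By (\ref{chain}), the first term of (\ref{SSO}) gives the same power of the distance as before, multiplied by the relative factor
\[
\frac{A(d-1-2\gamma-\eta)\,A(1+2\gamma)}{A(\eta)\,A(-2\om)}=\frac f2,
\]
where
\begin{equation}
f=\frac{\G(1-2\om)\,\G(h+\om)\,\G(1+2\gamma+\om)\,\G(h-1-2\gamma)}
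{\G(1-\om)\,\G(h+2\om)\,\G(1+2\gamma)\,\G(h-1-2\gamma-\om)} .
\label{f}
\end{equation}
The term with $\delta(x_{23})$ contributes $z\tR$, and the one with $\delta(x_{13})$ is local. By definition, $\Delta_{12}$ is twice the absorptive part of the mixed correlator, in the normalization in which $\langle mS\,mS\rangle$ gives $\tR$. Thus $\Delta_{12}=-2(2afy+z\tR)$, or
\begin{equation}
\Delta_{12}=-4a\Big[f\,\tR'+2\,\frac{1-f}{\om}\,\gamma'\tR\Big]\qquad\text{at }\ep=\beta/a .
\label{Icrit}
\end{equation}
There is no pole in $\om$, since $f=1$ at $\om=0$.

\subsection{Vector currents}

Conformal symmetry permits two parity-even structures in $\langle J_\mu J_\nu O\rangle$, and current conservation leaves one \cite{OP}:
\begin{equation}
\langle J_\mu(x_1)J_\nu(x_2)O(x_3)\rangle=\lambda\,
\frac{(d-1-2\eta)\,I_{\mu\nu}+2\eta\,u\,U_\mu W_\nu}{u^{d-1-\eta}(vw)^\eta}.
\label{JJO}
\end{equation}
Here $I_{\mu\nu}=\delta_{\mu\nu}-2x_{12\mu}x_{12\nu}/u$, $U=x_{12}/u-x_{13}/v$ and $W=x_{21}/u-x_{23}/w$. The relative coefficient is easily checked by taking the divergence at $x_3\to\infty$. We need only the trace, for which
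\[
I_{\mu\mu}=d-2,\qquad u\,U\cdot W=\frac uv+\frac uw-\frac{u^2+v^2+w^2}{2vw}.
\]

When (\ref{chain}) is applied, each term becomes a rational multiple of $A(\eta)^2A(-2\om)$. These multiples add up to $-2\om(d-1)(\eta-1)/\eta$, so that
\begin{align}
\int d^dx_3\,\langle J_\mu J_\mu O\rangle&=4\lambda\pi^h(d-1)\frac{\eta-1}{\eta}\,\frac{H}{u^{d-1+\om}},\label{intJ}\\
H&=\frac{\G(1-\om)^2\,\G(h+2\om)}{\G(1-2\om)\,\G(h+\om)^2}.\nonumber
\end{align}
No contact term has to be added. It would scale as $u^{1-d}$, whereas the current has no anomalous dimension and $\langle JJ\rangle'$ therefore scales as $u^{1-d-\om}$.

The limit $x_3\to\infty$ of (\ref{JJO}) gives the operator product expansion, because $O$ is the only physical scalar of dimension four in the massless theory. With $\langle O(x)O(0)\rangle=N/(x^2)^{2\eta}$ one finds
\begin{equation}
J_\mu(x)J_\mu(0)\supset-2(d-1)(1+\om)\,\frac\lambda N\,\frac{O(0)}{(x^2)^{h-1-\om}} .
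\label{OPE}
\end{equation}

We transform (\ref{intJ}) and (\ref{OPE}) with (\ref{FT}) and divide by $(d-1)Q^2$ to obtain $\Pi$, absorbing its overall sign into $\lambda$. For $Q^2=s=\mu^2=1$,
\begin{align*}
\frac{aD'}{12\pi^2}&=-\lambda\pi^{d}4^{1-h-\om}\frac{H\,\G(3-h-\om)}{\eta\,\G(d-1+\om)},\\
C_G&=-2\frac\lambda N\,\pi^h4^{1+\om}\frac{\G(2+\om)}{\G(h-1-\om)},\\
\frac{N_A}{4\pi}\Delta_{11}&=\frac{N\pi^{h+1}4^{-h-2\om}}{\G(2\eta)\,\G(h+1+2\om)} .
\end{align*}
The last line is the absorptive part of $\langle OO\rangle$, and $N_A$ is the number of gluons. From here on $\Delta_{11}=1+\sum g_na^n$ is taken at zero quark mass. Eliminating $\lambda$ and $N$, we obtain
\begin{equation}
C_G\,\Delta_{11}=\frac{2a}{9N_A}\,\kappa\,D'\qquad\text{at }\ep=\beta/a,
\label{IIcrit}
\end{equation}
with
\begin{equation}
\kappa=\frac{3\eta\,\G(2+\om)\,\G(d-1+\om)}{H\,\G(3-h-\om)\,\G(h-1-\om)\,\G(2\eta)\,\G(h+1+2\om)} .
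\end{equation}

\subsection{Back to four dimensions}

Let $F(a,\ep)$ be the difference of the two sides of (\ref{Icrit}) or (\ref{IIcrit}) at arbitrary $\ep$. It is built from renormalized quantities, so it is a power series $\sum_j\ep^jF_j(a)$. It vanishes at $\ep=\beta/a$, and therefore
\begin{equation}
F(a,0)=-\frac\beta a\sum_{j\ge1}\Big(\frac\beta a\Big)^{j-1}F_j(a).
\label{div}
\end{equation}
In four dimensions, and to all orders, we thus have
\begin{align}
\Delta_{12}&=-4a\Big[f\,\tR'+2\,\frac{1-f}{\om}\,\gamma'\tR+\frac\beta a\,\tK\Big],\label{I}\\
C_G\,\Delta_{11}&=\frac{2a}{9N_A}\Big[\kappa\,D'+\frac\beta a\,{\cal K}\Big].\label{II}
\end{align}
The coefficients of the series $\tK$ and $\cal K$ are polynomials in the colour factors. By (\ref{div}), those contributing at a given order come from lower orders in $a$. The functions $f$ and $\kappa$ are now taken at $h=2$:
\begin{align}
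\frac{1-f}{\om}&=1-2\om+4\z_3(2\gamma^2+\gamma\om)+{\cal O}(\om^2,\om\gamma^2,\gamma^4),\label{fexp}\\
\kappa&=\frac{(1+\frac\om2)^2(1+\om)^2}{(1+\frac{2\om}3)(1+2\om)^3}\,
\frac{\G(1+\om)^4\,\G(1-2\om)}{\G(1-\om)^4\,\G(1+2\om)^3}
=1-\frac{11}3\om+\dots\label{kexp}
\end{align}

\subsection{Closing the photon line}

Eq.~(\ref{II}) also constrains $D$ alone. Let $d_F^{abc}$ and $d_F^{abcd}$ be the symmetrized traces of quark generators, so that $d_F^{abc}d_F^{abc}=5/6$ in QCD. For a generic gauge group define
\begin{align}
D^{SI}&\supset d_F^{abc}d_F^{abc}\sum_{k\ge0}s_k\,C_F^k\,a^{3+k},\nonumber\\
D^{NS}&\supset n_f\,d_F^{abcd}d_F^{abcd}\sum_{k\ge1}t_k\,C_F^{k-1}a^{3+k}.
\label{st}
\end{align}
These terms come from QED-like diagrams with two quark loops, joined by three and by four gluons respectively. Every other gluon begins and ends on the same loop. The same coefficients appear in $R(s)$, since the $\pi^2$ terms from analytic continuation are proportional to the $\beta_i$.

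Consider the contribution to $C_G$ with the factor $\Sigma_k=(\sum e_f)^2d_F^{abc}d_F^{abc}C_F^k$. Every term of $\beta$, $\kappa-1$ and $\Delta_{11}-1$ contains either $n_f$ or the structure constants. Hence (\ref{II}) reduces exactly to
\begin{equation}
\frac{9N_A}{2a}\,C_G\supset(3+k)\,s_k\,\Sigma_k\,a^{2+k}.
\label{way1}
\end{equation}

We now compute the left side in a second way. Let $\cal D$ be the Adler function of the colour currents, that is, the coefficient of the logarithm in the gluon self-energy, summed over colour. Let $\delta\cal D$ be its correction from one photon with charges $e_f$, in units of $\alpha/4\pi$.

The diagrams with colour factor $\Sigma_k$ contain no boson self-energy insertion. Their quark self-energy and vertex divergences cancel by the Ward identity, and the light-by-light subgraphs are finite in the sum. The logarithm therefore comes from photon momenta $Q$ much larger than the external one, where the two photon vertices may be replaced by their operator product expansion.

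After the angular average, the integral $\int dQ^2/Q^2$ multiplies only scalars of dimension four. The quark operator among them vanishes by the equation of motion, and loop corrections to the gluon matrix element of $O$ have other colour factors. So $\delta\cal D$ is $C_G/a$ times a constant that does not depend on the diagram. The lowest-order values per unit charge, $\delta{\cal D}=3T_FN_A$ and $C_G=\frac23T_Fa$, fix this constant:
\begin{equation}
\delta{\cal D}=\frac{9N_A}{2a}\,C_G .
\label{way2}
\end{equation}

Finally, $\delta\cal D$ is obtained from $\cal D$ by replacing one internal gluon by a photon in all possible ways. The diagrams in (\ref{st}) contribute
\[
n_f^2\,d_F^{abcd}d_F^{abcd}\,(s_k+t_k)\,C_F^k\,a^{3+k}
\]
to $\cal D$, because the momentum integrals are the same as in $D$. The factor $\Sigma_k$ arises precisely when the replaced gluon joins the two loops. There are three such gluons in the diagrams of $s_k$ and four in those of $t_k$. Thus $\delta{\cal D}\supset(3s_k+4t_k)\Sigma_ka^{2+k}$, and comparison with (\ref{way1}) and (\ref{way2}) gives
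\begin{equation}
k\,s_k=4\,t_k\qquad\text{for all }k\ge1 .
\label{III}
\end{equation}

\section{Results}

We eliminate $T_Fn_f$ in favour of $\beta_0=\frac{11}3C_A-\frac43T_Fn_f$ and write every coefficient as $x=\bar x+\beta_0\dot x+{\cal O}(\beta_0^2)$. The quartic terms $n_fd_{FF}$ and $d_{FA}$ are left as they stand. Here $d_{FF}=d_F^{abcd}d_F^{abcd}/d_R$ and $d_{FA}=d_F^{abcd}d_A^{abcd}/d_R$, and $d_R$ is the dimension of the quark representation. The published input is listed in the Appendix.

\medskip\noindent
$\bullet$ {\it $R(s)$ at order $\als^5$.}
For $k=1$, eq.~(\ref{III}) can be tested against the five-loop results \cite{BCKv,BCKR}, which in our normalization are
\[
t_1=-208-256\z_3+640\z_5,\qquad s_1=-832-1024\z_3+2560\z_5 .
\]
They satisfy it. For $k=2$ it gives the exact six-loop relation
\begin{equation}
s_2=2\,t_2 .
\end{equation}
The singlet term $\als^5C_F^2d_F^{abc}d_F^{abc}$ of $R(s)$ is thus determined by the non-singlet term $\als^5C_Fn_fd_F^{abcd}d_F^{abcd}$.

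\medskip\noindent
$\bullet$ {\it The Higgs width at order $\als^5$.}
Write $\Delta_{12}=-4a\sum_{n\ge0}X_na^n$, $\tR=1+\sum r_na^n$ and $\tK=\tK_1+\tK_2a+\dots$, and define
\[
\tR'+2\gamma'\tR=\sum P_na^n,\qquad \tR'+4\gamma'\tR=\sum Z_na^n .
\]
Then $Z_0=29C_F$, and eqs.~(\ref{I}) and (\ref{fexp}) give $X_0=P_0=23C_F$ together with
\begin{align*}
\bar X_1&=\bar P_1,\qquad \tK_1=\dot P_1+Z_0-\dot X_1,\\
\bar X_2&=\bar P_2+(2Z_0-\tK_1)\bar\beta_1+432\z_3C_F^3,\\
\bar\tK_2&=\dot P_2+\bar Z_1+(2Z_0-\tK_1)\dot\beta_1-72\z_3C_F^2-\dot X_2,\\
\bar X_3&=\bar P_3+(2\bar Z_1-\bar\tK_2-144\z_3C_F^2)\bar\beta_1+(3Z_0-\tK_1)\bar\beta_2\\
&\quad+\z_3C_F^3(8208C_F+4032C_A).
\end{align*}
The known $n_f$ dependence at three and four loops fixes
\[
\tK_1=-5C_F,\qquad \bar\tK_2=C_F^2(-159+72\z_2-288\z_3)+C_FC_A(-70+168\z_3).
\]
The lower orders are then predicted to be
\begin{align*}
\bar X_1&=C_F^2\big(\tfrac{907}2-72\z_2-72\z_3\big)+C_FC_A(117-36\z_3),\\
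\bar X_2&=C_F^3\big(\tfrac{29545}4-2160\z_2-2652\z_3+1080\z_5\big)\\
&+C_F^2C_A\big(-\tfrac{6475}2-306\z_2+2730\z_3+396\z_4-900\z_5\big)\\
&+C_FC_A^2\big(-\tfrac{6779}9+126\z_2-3030\z_3-396\z_4+540\z_5\big).
\end{align*}
These and $X_0$ agree term by term with the direct calculation \cite{DSW}. The new five-loop result, which enters (\ref{width}) at order $\als^5$, is
\begin{align}
\bar X_3&=4\bar r_4+C_F^4\big(18076-4104\z_2-432\z_3+2160\z_5\big)\nonumber\\
&+C_F^3C_A\big(-\tfrac{127051}6+756\z_2+35144\z_3+792\z_4-12360\z_5\big)\nonumber\\
&+C_F^2C_A^2\big(-27859+1764\z_2-18604\z_3-792\z_4+6360\z_5\big)\nonumber\\
&+C_FC_A^3\big(-\tfrac{149531}{18}-4696\z_3+5280\z_5\big)\nonumber\\
&+128\,(2-15\z_3)(2n_fd_{FF}-d_{FA}).
\label{X3}
\end{align}
Here $r_4$ is the five-loop scalar coefficient of \cite{BCKs}, given for a generic group in Section~4 of \cite{HRUVV}.

The explicit $\z_2$ terms provide a further test. They arise from the continuation to timelike momenta, and must equal the $a^4$ term of $-\z_2\partial_L^2(-\Delta_{12}/4-4\tR)$, evaluated with the $\z_2$-free parts of the lower orders. The equation
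\[
\partial_L\Delta_{12}=(2\gamma-\om-\beta\partial_a)\Delta_{12}-8a\gamma'\tR
\]
and the one for $\tR$ reproduce all three coefficients $-4104$, $756$ and $1764$.

\medskip\noindent
$\bullet$ {\it The gluon condensate at four and five loops.}
For the non-singlet correlator put
\[
C_G=\tfrac23T_Fa\Big(1+\sum c_na^n\Big),\qquad (D^{NS})'=3C_Fd_R\Big(1+\sum e_na^n\Big),
\]
and ${\cal K}=3C_Fd_R(K_1+K_2a+\dots)$. The leading term of (\ref{II}) is the familiar $\als/(12\pi)$. The two-loop coefficient $c_1$ contains no $n_f$, so (\ref{II}) and (\ref{kexp}) give
\begin{align*}
c_1&=\bar e_1-\bar g_1=2C_A-C_F,\qquad K_1=\dot e_1+\tfrac{11}3-\dot g_1=\tfrac{23}3-8\z_3,\\
\bar c_2&=\bar e_2+(\tfrac{22}3-K_1)\bar\beta_1-c_1\bar g_1-\bar g_2\\
&=-\tfrac{69}2C_F^2+C_FC_A\big(\tfrac{143}4+44\z_3\big)+C_A^2\big(-\tfrac{73}2+28\z_3\big).
\end{align*}
Both $c_1$ and $\bar c_2$ agree with \cite{BHS}. At the next step
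\begin{align*}
\bar K_2&=\dot e_2+\tfrac{11}3\bar e_1+(\tfrac{22}3-K_1)\dot\beta_1-\dot c_2-c_1\dot g_1-\dot g_2\\
&=C_F(-49-156\z_3+240\z_5)+C_A\big(\tfrac{899}{18}-2\z_3-40\z_5\big),\\
\bar c_3&=\bar e_3+(\tfrac{22}3\bar e_1-\bar K_2)\bar\beta_1+(11-K_1)\bar\beta_2-\bar c_2\bar g_1-c_1\bar g_2-\bar g_3 .
\end{align*}
The new four-loop result is
\begin{align}
\bar c_3&=C_F^3\big(\tfrac{4157}6+128\z_3\big)-C_F^2C_A\big(\tfrac{12448}9+\tfrac{188}3\z_3+880\z_5\big)\nonumber\\
&+C_FC_A^2\big(\tfrac{32429}{27}+808\z_3-\tfrac{1240}3\z_5\big)
+C_A^3\big(-\tfrac{20201}{36}+\tfrac{385}3\z_3+\tfrac{280}3\z_5\big)+q_4,
\label{c3}
\end{align}
where
\[
q_4=\frac{64}{3C_F}\Big[d_{FA}(3-4\z_3-20\z_5)+n_fd_{FF}(-13-16\z_3+40\z_5)\Big].
\]

For the pure $C_F$ terms, (\ref{II}) reduces to $c_n=e_n$. The term linear in $N_f$ of the six-loop QED $\beta$-function is $-\frac{39239}6+5888\z_3-12800\z_5$ \cite{QED6}. Multiplying it by $5/4$ gives the five-loop coefficient
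\begin{equation}
c_4\supset C_F^4\big(-\tfrac{196195}{24}+7360\z_3-16000\z_5\big).
\end{equation}

\medskip\noindent
$\bullet$ {\it What remains open.}
The differences $X_3-\bar X_3$ and $c_3-\bar c_3$ are multiples of $\beta_0$. By (\ref{div}) they contain no quartic invariants. Each of (\ref{X3}) and (\ref{c3}) therefore imposes six conditions on twelve colour coefficients. The pure $C_F$ term and the two quartic terms are fixed individually, for any $n_f$. Table~\ref{tab} shows the values for $SU(3)$ at $\beta_0=0$, where the results are complete. They should not be used as estimates for $n_f=3$ or $5$.

\begin{table}[ht]
\caption{\label{tab}Coefficients of $(\als/\pi)^n$ for $SU(3)$ and $n_f=33/2$, compared with direct calculations. Each prediction uses the direct result only at lower orders.}
\centering
\begin{tabular}{lcccc}
$n$ & 1 & 2 & 3 & 4\\ \hline
$\Delta_{12}$, eq.~(\ref{I}) & $-30.667$ & $-184.18$ & $3102.4$ & $3.042\cdot10^4$\\
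$\Delta_{12}$, \cite{DSW} & $-30.667$ & $-184.18$ & $3102.4$ & not known\\
$12\,C_G$, eq.~(\ref{II}) & $1$ & $1.1667$ & $16.728$ & $21.12$\\
$12\,C_G$, \cite{BHS} & $1$ & $1.1667$ & $16.728$ & not known\\
\end{tabular}
\end{table}

\section{Conclusion}

The five-loop vector and scalar correlators determine, up to a multiple of $\beta_0$, the next unknown orders of the gluon condensate coefficient and of the interference term in the Higgs width. In addition, an infinite series of singlet terms in $R(s)$ follows exactly from non-singlet ones.

These results fall short of a complete $\als^5$ prediction for either width. For $R(s)$, the value of $t_2$ and most other colour coefficients still require a six-loop calculation. For $\Delta_{12}$ and $C_G$ less is needed. By (\ref{div}), the missing coefficients $\tK_3$ and $K_3$ follow from higher $\ep$ terms of correlators with at most four loops, for which the reduction to master integrals already exists.

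\appendix
\section{Input}

The following expressions are the published results at $\mu^2=Q^2$ or $s$, rewritten with $T_Fn_f=\frac{11}4C_A-\frac34\beta_0$.

The renormalization group functions \cite{RG}, with $\gamma=\sum_{n\ge0}\gamma_na^{n+1}$, are
\begin{align*}
\bar\beta_1&=-11C_FC_A-7C_A^2,\qquad \dot\beta_1=3C_F+5C_A,\\
\bar\beta_2&=\tfrac{11}2C_F^2C_A-\tfrac{77}3C_FC_A^2-\tfrac{1127}{24}C_A^3,\\
\gamma_0&=3C_F,\qquad\bar\gamma_1=\tfrac32C_F^2+7C_FC_A,\qquad\dot\gamma_1=\tfrac52C_F,\\
\bar\gamma_2&=\tfrac{129}2C_F^3+C_F^2C_A(-\tfrac{635}4+132\z_3)+C_FC_A^2(\tfrac{59}6-132\z_3),\\
\dot\gamma_2&=C_F^2(\tfrac{69}2-36\z_3)+C_FC_A(\tfrac{221}6+36\z_3),\\
\bar\gamma_3&=-C_F^4(\tfrac{1261}8+336\z_3)+C_F^3C_A(\tfrac{12269}{12}+1834\z_3-1320\z_5)\\
&+C_F^2C_A^2(-\tfrac{15829}9-350\z_3+660\z_5)+C_FC_A^3(-\tfrac{3301}{18}-797\z_3+660\z_5)\\
&+16(2-15\z_3)(2n_fd_{FF}-d_{FA}).
\end{align*}
The scalar and mixed correlators \cite{HRUVV,DSW} give
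\begin{align*}
r_1&=17C_F,\qquad\dot r_2=C_F(\tfrac{195}4-6\z_2-12\z_3),\\
\bar r_2&=C_F^2(\tfrac{691}4-36\z_2-36\z_3)+C_FC_A(\tfrac{89}2-18\z_3),\\
\bar r_3&=C_F^3(\tfrac{23443}{12}-648\z_2-956\z_3+360\z_5)\\
&+C_F^2C_A(-\tfrac{2335}3-102\z_2+682\z_3+132\z_4-300\z_5)\\
&+C_FC_A^2(-\tfrac{3341}{27}+42\z_2-746\z_3-132\z_4+180\z_5),\\
\dot r_3&=C_F^2(1408-390\z_2-780\z_3-36\z_4+240\z_5)\\
&+C_FC_A(\tfrac{32393}{54}-58\z_2-88\z_3+36\z_4-40\z_5),\\
\dot X_1&=C_F(\tfrac{283}2-12\z_2-24\z_3),\\
\dot X_2&=C_F^2(5803-1350\z_2-2484\z_3-108\z_4+720\z_5)\\
&+C_FC_A(\tfrac{45911}{18}-174\z_2-252\z_3+108\z_4-120\z_5).
\end{align*}
For $SU(3)$ at $n_f=33/2$ one has $r_4/4^4=-1061.2$ \cite{BCKs}.

The vector and gluonic correlators \cite{BCKv,HRUVV,BHS} give
\begin{align*}
\bar e_1&=-C_F+\tfrac23C_A,\qquad\dot e_1=11-8\z_3,\\
\bar e_2&=-\tfrac{69}2C_F^2+C_FC_A(-\tfrac{827}4+264\z_3)-C_A^2(\tfrac{799}6+48\z_3),\\
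\dot e_2&=C_F(\tfrac{87}4-228\z_3+240\z_5)+C_A(124-40\z_3-40\z_5),\\
\bar e_3&=C_F^3(\tfrac{4157}6+128\z_3)+C_F^2C_A(-\tfrac{2266}9+\tfrac{7600}3\z_3-5280\z_5)\\
&+C_FC_A^2(-\tfrac{6325}{27}+\tfrac{8120}3\z_3-\tfrac{2320}3\z_5)\\
&+C_A^3(-\tfrac{46067}{27}+\tfrac{518}3\z_3+\tfrac{3760}3\z_5)+q_4,\\
\bar g_1&=-\tfrac43C_A,\qquad\dot g_1=7,\\
\bar g_2&=C_FC_A(-\tfrac{1441}6+132\z_3)-C_A^2(\tfrac{275}3+132\z_3),\\
\dot g_2&=C_F(\tfrac{131}2-36\z_3)+C_A(\tfrac{359}6+6\z_3),\\
\bar g_3&=C_F^2C_A(\tfrac{2431}6+1056\z_3-1760\z_5)+C_FC_A^2(-\tfrac{15851}{18}+242\z_3+880\z_5)\\
&+C_A^3(-\tfrac{22991}{27}-44\z_3+880\z_5),\\
\dot c_2&=C_F(\tfrac{91}{12}-12\z_3)+C_A(1-4\z_3).
\end{align*}

\end{document}
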